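\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Einf}{\mathbb E_\infty}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

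\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stabilizer groups and Euler characteristics]{Finite subgroups of Morava stabilizer groups and Euler characteristics of finite spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at every prime $p$ and every height $h$, the Euler characteristic $\chi_{BP\ip{h}}$ of a finite $p$-local spectrum of type greater than $h$ is divisible by the order of each finite $p$-subgroup of the Morava stabilizer group $\bS_h$. This is the full divisibility predicted by Levy's conjecture. Carrick and Hill proved it for cyclic subgroups at the prime $2$. In place of their connective higher real $K$-theories we use an integer-valued length function on the homotopy groups of $E_h^{hG}$ with finite torsion coefficients. Whether the bound is attained at all heights remains open.
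\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. Hopkins and Smith showed that the proper nonzero thick subcategories of finite $p$-local spectra are the categories $\Sp^\omega_{>h}$ of $K(h)$-acyclic finite spectra \cite{HS}. Their theorem does not say how small an object of $\Sp^\omega_{>h}$ can be. The classical test case is the Smith--Toda complex $V(h)$, whose $BP$-homology is $BP_*/(p,v_1,\ldots,v_h)$. It exists for $h\le3$ and $p>2h$ \cite{Toda}. Recent work constructs $V(h)$ at a prime depending on $h$ \cite{OpenAI}, and $V(4)$ at all $p\ge11$ \cite{Angeltveit}. In the other direction, Nave proved that $V((p+1)/2)$ does not exist for $p\ge7$ \cite{Nave}.

A measure of size that applies to every $X\in\Sp^\omega_{>h}$ is the Euler characteristic
\[
\chi_h(X):=\chi_{BP\ip h}(X)=\sum_i(-1)^i\log_p\big|\pi_i(BP\ip h\otimes X)\big|,
\]
studied by Chebolu \cite{Chebolu} and Levy \cite{Levy}. It defines a homomorphism $K_0(\Sp^\omega_{>h})\to\Z$, and $\chi_h(V(h))=1$ whenever $V(h)$ exists. Levy asked for its image \cite[Question 7.4]{Levy}. The expected answer, which we follow \cite{CH} in calling \emph{Levy's conjecture}, is $g_h\Z$, where $g_h$ is the largest order of a finite $p$-subgroup of the Morava stabilizer group $\bS_h$. By Hewett's classification \cite{Hewett},
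\[
g_h=\begin{cases}
1&\text{if }(p-1)\nmid h,\\
8&\text{if }p=2\text{ and }h\equiv2\bmod4,\\
p^{1+\nu_p(h)}&\text{otherwise.}
\end{cases}
\]
The subgroup in question is the quaternion group $Q_8$ in the second case, and is cyclic in the others.

Carrick and Hill proved that $\chi_h$ is divisible by $2^{1+\nu_2(h)}$ when $p=2$ \cite[Theorem 1.3]{CH}. This accounts for the cyclic subgroups at that prime. Their argument is based on Real bordism. It does not treat odd primes, and they raise the case of $Q_8$ as a question. We prove the predicted divisibility in all cases.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $h\ge1$. Then $g_h$ divides $\chi_h(X)$ for every $X\in\Sp^\omega_{>h}$.
\end{theorem}

Thus at $p=2$ the bound of \cite{CH} improves from $4$ to $8$ at all heights $h\equiv2\bmod 4$. At an odd prime we obtain the factor $p^{1+\nu_p(h)}$ at all heights divisible by $p-1$.

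\begin{corollary}\label{cor:main}
Let $X$ be a finite $p$-local spectrum and let $h\ge1$.
\begin{enumerate}
\item If $BP_*X$ is a free $BP_*/(p,v_1,\ldots,v_h)$-module on $r$ generators of even degree, then $g_h$ divides $r$.
\item If $BP_*X\cong BP_*/(p^{i_0},v_1^{i_1},\ldots,v_h^{i_h})$, then $g_h$ divides $i_0i_1\cdots i_h$.
\end{enumerate}
\end{corollary}

Part (2) extends \cite[Theorem 1.2]{CH}. Generalized Moore spectra are subject to further constraints, such as Nave's theorem and the invariance of the ideal. The point of Theorem \ref{thm:main} is that it assumes nothing about the shape of $BP_*X$.

Theorem \ref{thm:main} is one of the two inclusions in Levy's conjecture, and we do not prove the other in general. That would require a finite spectrum with $\chi_h=g_h$. One exists whenever $V(h)$ does, and at all primes when $h\le2$ (see Section \ref{sec:sharp}).

As in \cite{CH}, the divisibility comes from a second Euler characteristic, attached to the fixed points of a finite group. Ours is built directly from Lubin--Tate theory $E_h$.

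\begin{theorem}\label{thm:chiG}
Let $G\subset\bS_h$ be a finite $p$-subgroup. For $X\in\Sp^\omega_{>h}$, the groups $\pi_i(\tau_{\ge0}(E_h^{hG})\otimes X)$ vanish for all but finitely many $i$. They are naturally objects of an abelian category that carries an additive integer-valued function $\lambda$, independent of $X$, such that
\[
|G|\cdot\sum_i(-1)^i\lambda\big(\pi_i(\tau_{\ge0}(E_h^{hG})\otimes X)\big)=(p^h-1)\,\chi_h(X).
\]
\end{theorem}

Since $p^h-1$ is prime to $p$, this implies Theorem \ref{thm:main}.

\subsection{Notation and conventions}
\begin{enumerate}
\item All spectra are $p$-local. A \emph{finite torsion spectrum} is an object of $\Sp^\omega_{>0}$. We write $I_n=(p,v_1,\ldots,v_{n-1})\subset BP_*$, and $\nu_p$ for the $p$-adic valuation.
\item We fix $h\ge1$ and put $k=\F_{p^h}$ and $W=W(k)$. The Honda formal group of height $j$ is denoted $\Gamma_j$, so $\bS_h$ is the automorphism group of $\Gamma_h$ over $k$.
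\item We write $E=E_h$ and $A=\pi_0E=W[[u_1,\ldots,u_{h-1}]]$, with maximal ideal $\fm$. The $u_i$ are the usual parameters, so the ideals $(p,u_1,\ldots,u_i)$ are invariant under $\bS_h$.
\item We fix a finite $p$-subgroup $G\subset\bS_h$ and put $R=E^{hG}$ and $S=\pi_0R$. Group actions on spectra are Borel actions.
\item Ring homomorphisms are not assumed to be continuous.
\end{enumerate}

\section{Outline of results and methods}

Levy observed that $\chi_1$ is even at $p=2$ because it is twice the Euler characteristic defined by $ko$ \cite[Section 7]{Levy}. Carrick and Hill extend this argument using the fixed points of the spectra $BP^{(\!(C_{2^n})\!)}\ip m$ of Hill--Hopkins--Ravenel \cite{HHR}. They show that these are \emph{fp} spectra in the sense of Mahowald--Rezk \cite{MR}, so that their homotopy groups with coefficients in $X$ can be counted. We keep the comparison of two Euler characteristics, but we do not construct any \emph{fp} spectrum.

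\subsection{Virtual lengths}
For $X\in\Sp^\omega_{>h}$, the homotopy groups of $\tau_{\ge0}R\otimes X$ are finitely generated modules over the Noetherian local ring $S$, and only finitely many are nonzero. They need not have finite length. Moreover, length does not extend to an additive function on finitely generated modules.

\begin{example}\label{ex:u}
Over $\F_p[[u]]$, the exact sequence
\[0\to\F_p[[u]]\xrightarrow{u}\F_p[[u]]\to\F_p\to0\]
forces every additive function to vanish on $\F_p$.
\end{example}

The source of the trouble is an endomorphism that is transcendental over $\F_p$ at the generic point. In Section \ref{sec:rigid} we exclude such endomorphisms by equipping modules with semilinear automorphisms after flat base change. We call the resulting objects \emph{rigid modules}. Quillen's localization theorem shows that length does extend to an additive integer-valued function $\lambda$ on rigid modules. The extension is not unique and may take negative values; we use only its integrality. In the language of Chuang--Lazarev \cite{CL}, it gives a rank function on finite torsion spectra, without their positivity and shift-invariance requirements.

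\subsection{Frobenius automorphisms}
In Sections \ref{sec:finite} and \ref{sec:points} we show that the homotopy groups above are rigid modules. Each geometric fiber of the universal $p$-divisible group over $\Spec A/p$ descends to a finite field, together with all of its automorphisms. It therefore has a Frobenius automorphism commuting with its stabilizer in $G$. Lurie's theorem lifts this automorphism to a flat extension of $R$. Similar passages from $E$ to the deformation space of a fiber of lower height occur in transchromatic character theory \cite{Stapleton}.

\subsection{Comparing Euler characteristics}
In Section \ref{sec:euler} we compute the resulting Euler characteristic. Tensoring with a finite complex of Smith and Hopkins--Ravenel turns $R$-homology into an exact functor of $BP$-homology. Landweber's filtration theorem then reduces the computation to $BP_*/I_h$, where $\lambda$ is an ordinary length. The theorem of Burklund--Levy on $K_0(\Sp^\omega_{>h})[1/p]$, announced in \cite{Levy} and used in \cite{CH}, is not needed.

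\subsection{Questions}
\begin{enumerate}
\item Is Theorem \ref{thm:main} sharp at height $3$ for $p=2,3,5$? The predicted generators of the image of $\chi_3$ are $2$, $1$ and $1$.
\item Is $E_h^{hG}$ always the $K(h)$-localization of an \emph{fp} spectrum of type $h$? Theorem \ref{thm:chiG} provides the Euler characteristic that one expects such a spectrum to have.
\end{enumerate}

\section{Rigid modules}\label{sec:rigid}

This section is purely algebraic. In it, $S$ may be any commutative Noetherian local ring of residue characteristic $p$.

\begin{definition}\label{def:frob}
A \emph{Frobenius structure} on $S$ is a set of flat maps of commutative rings $S\to S_\xi$, together with an automorphism $\sigma$ of each $S_\xi$, subject to the following condition. Each prime $\fp\subset S$ containing $p$ is, for some $\xi$, the preimage of a maximal ideal $\fn\subset S_\xi$ such that $\sigma(\fn)=\fn$ and the fixed field $(S_\xi/\fn)^\sigma$ is finite.
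\end{definition}

We do not ask that $\sigma$ preserve the image of $S$. Fix a Frobenius structure on $S$.

\begin{definition}
A \emph{rigid module} is a finitely generated $S$-module $M$, killed by a power of $p$, together with a $\sigma$-semilinear automorphism of $S_\xi\otimes_SM$ for each $\xi$. A morphism is an $S$-linear map whose base changes commute with these automorphisms. We write $\cR$ for the category of rigid modules.
\end{definition}

By flatness, kernels and cokernels of morphisms inherit the semilinear automorphisms. So $\cR$ is an essentially small abelian category, and exactness can be checked on underlying $S$-modules.

Let $\cR_d\subset\cR$ be the Serre subcategory of objects whose support has dimension at most $d$. Thus $\cR_{-1}=0$ and $\cR_{\dim S}=\cR$. Put $\cQ_d=\cR_d/\cR_{d-1}$.

\begin{lemma}\label{lem:simple}
Every object of $\cQ_d$ has finite length, and the endomorphism ring of every simple object of $\cQ_d$ is a finite field.
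\end{lemma}
\begin{proof}
Let $\fp$ be a prime with $\dim S/\fp=d$. The exact functor $M\mapsto M_\fp$ kills $\cR_{d-1}$, so it is defined on $\cQ_d$. For $M\in\cR_d$, it is nonzero only if $\fp$ is one of the finitely many minimal primes in the support of $M$. Hence
\[\sum_{\dim S/\fp=d}\length_{S_\fp}M_\fp\]
is finite. This function is additive on $\cQ_d$ and positive on nonzero objects, which proves the first claim.

Let $M$ be simple in $\cQ_d$. Choose $\fp$ with $\dim S/\fp=d$ and $M_\fp\neq0$. Then $p\in\fp$, so we may choose $\xi$ and $\fn$ as in Definition \ref{def:frob}. Consider the functor
\[N\longmapsto (S_\xi\otimes_SN)_\fn=(S_\xi)_\fn\otimes_{S_\fp}N_\fp\]
from $\cR_d$ to $(S_\xi)_\fn$-modules with a semilinear automorphism. It is exact and kills $\cR_{d-1}$, so it factors through $\cQ_d$. Reducing modulo $\fn$ gives a ring homomorphism
\[\End_{\cQ_d}(M)\to\End_\kappa(V)^\sigma,\qquad \kappa=S_\xi/\fn,\quad V=\kappa\otimes_{S_\fp}M_\fp.\]
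The vector space $V$ is finite dimensional, and it is nonzero by Nakayama's lemma. The source is a division ring, so the homomorphism is injective.

Vectors fixed by a $\sigma$-semilinear map that are independent over $\kappa^\sigma$ remain independent over $\kappa$. Indeed, take a shortest relation, normalize one coefficient to $1$, and subtract its image under $\sigma$. It follows that $\End_\kappa(V)^\sigma$ has dimension at most $(\dim_\kappa V)^2$ over the finite field $\kappa^\sigma$. So $\End_{\cQ_d}(M)$ is a finite division ring, and hence a field.
\end{proof}

\begin{theorem}\label{thm:length}
There is a homomorphism $\lambda\colon K_0(\cR)\to\Z$ such that $\lambda(M)=\length_SM$ whenever $M$ has finite length over $S$.
\end{theorem}
\begin{proof}
Length defines $\lambda$ on $K_0(\cR_0)$. Suppose that it has been extended to $K_0(\cR_{d-1})$. Quillen's localization theorem \cite[\S5, Theorem 5]{Quillen} gives an exact sequence
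\[K_1(\cQ_d)\to K_0(\cR_{d-1})\to K_0(\cR_d)\to K_0(\cQ_d)\to0.\]
All objects of $\cQ_d$ have finite length. By d\'evissage \cite[\S5, Theorem 4 and Corollary 1]{Quillen}, $K_i(\cQ_d)$ is therefore the direct sum of the groups $K_i(\End(M))$ over the isomorphism classes of simple objects $M$. By Lemma \ref{lem:simple}, $K_1(\cQ_d)$ is torsion and $K_0(\cQ_d)$ is free. The first fact shows that $\lambda$ factors through the image of $K_0(\cR_{d-1})$ in $K_0(\cR_d)$. The second shows that this image is a direct summand. Hence $\lambda$ extends to $K_0(\cR_d)$.
\end{proof}

\section{Finiteness properties of $E^{hG}$}\label{sec:finite}

We return to $R=E^{hG}$ and $S=\pi_0R$. Our control of $R$ comes from one finite complex, which lets us avoid computing the homotopy fixed point spectral sequence.

\subsection{A complex with free $E$-homology}
The following construction is due to J.~Smith and was used in this way by Hopkins and Ravenel; see \cite[Section 8.3 and Appendix C]{Ravenel}. We include a proof of the form that we need.

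\begin{proposition}\label{prop:Y}
There are an integer $s\ge1$ and a finite spectrum $Y$ with $s|G|$ cells, all of even dimension, such that $E_0Y$ has an $A$-basis that is permuted freely by $G$.
\end{proposition}
\begin{proof}
For a finite spectrum $Z$ with even cells, $E_0Z$ is a free $A$-module and $E_0Z/\fm$ is a $k[G]$-module. This construction is symmetric monoidal in $Z$. Let $Z$ be the Spanier--Whitehead dual of $\Sigma^\infty\mathbb{CP}^d$. Then $V=E_0Z/\fm$ is $xk[x]/(x^{d+1})$, with $G$ acting through automorphisms of $\Gamma_h$. Choose $d\ge2$ so large that this action is faithful.

Let $\mu$ be the partition of $N=(p-1)\binom d2$ with parts $\mu_i=(p-1)(d-i)$ for $1\le i\le d$. The numbers $\mu_i+d-i$ are $0,p,\ldots,(d-1)p$, so all hook lengths of $\mu$ are prime to $p$. Dividing the Young symmetrizer by their product gives an idempotent $e_\mu\in\Z_{(p)}[\Sigma_N]$. Let $Y$ be the summand of $Z^{\otimes N}$ that it defines. Then $Y$ is finite with even cells, and $E_0Y/\fm=e_\mu V^{\otimes N}$.

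As a representation of the algebraic group $GL_d$, the module $e_\mu V^{\otimes N}$ has the Schur polynomial of $\mu$ as its character. So it has highest weight $\mu$ and dimension $p^{d(d-1)/2}$. The simple module of highest weight $\mu$ is the Steinberg module, which has the same dimension and is projective over $SL_d(\F_p)$ \cite{Humphreys}. The two modules therefore agree.

An element of order $p$ in $G$ is conjugate in $GL_d(k)$ to its Jordan form, which lies in $SL_d(\F_p)$. Hence $E_0Y/\fm$ is projective over each subgroup of $G$ of order $p$. These are the only nontrivial elementary abelian subgroups, since $G$ lies in a division algebra. By Chouinard's theorem \cite{Chouinard}, $E_0Y/\fm$ is projective over $k[G]$, and so is free of some rank $s\ge1$. Lift a $k[G]$-basis to $E_0Y$. By Nakayama's lemma, the $G$-translates of the lifts form an $A$-basis.
\end{proof}

Fix such a $Y$ and such a basis. Since $Y$ has nonzero rational homology, it generates the category of finite spectra as a thick subcategory \cite{HS}. By an \emph{equivariant $E$-algebra} we mean an $\Einf$-ring $B$ with a $G$-action and an equivariant $\Einf$-map $E\to B$.

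\begin{lemma}\label{lem:induced}
Let $B$ be an equivariant $E$-algebra.
\begin{enumerate}
\item There is an equivalence $B^{hG}\otimes Y\simeq B^{\oplus s}$ of $B^{hG}$-modules, natural in $B$.
\item For finite $Z$, the map $\pi_*(B^{hG}\otimes Y\otimes Z)\to\pi_*(B\otimes Y\otimes Z)^G$ is an isomorphism.
\item Every element in the kernel of $\pi_0B^{hG}\to\pi_0B$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
Orbit representatives for the basis give an equivariant equivalence of $E$-modules $(G_+\otimes E)^{\oplus s}\to E\otimes Y$. By base change, $B\otimes Y\otimes Z\simeq(G_+\otimes B\otimes Z)^{\oplus s}$ is induced, and hence coinduced, from the trivial group. Homotopy fixed points commute with tensoring by finite spectra, so (1) and (2) follow.

If $a\in\pi_0B^{hG}$ maps to zero in $\pi_0B$, then $B^{hG}[a^{-1}]\otimes Y=0$ by (1). The sphere lies in the thick subcategory generated by $Y$, so $B^{hG}[a^{-1}]=0$. This proves (3).
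\end{proof}

\subsection{Finite generation}

\begin{lemma}\label{lem:lift}
Let $B$ be an equivariant $E$-algebra with homotopy in even degrees. Let $\kappa$ be a perfect field of characteristic $p$, and let
\[f\colon P=W(\kappa)[[z_1,\ldots,z_{h-1}]]\to\pi_0B\]
be a finite ring map with $G$-invariant image. Then $f|_{W(\kappa)}$ has a canonical lift to $\pi_0B^{hG}$. Any lifts of the elements $f(z_i)$ to $\pi_0B^{hG}$ extend it to a lift $P\to\pi_0B^{hG}$ of $f$. Each $\pi_iB^{hG}$ is then a finitely generated $P$-module.
\end{lemma}
\begin{proof}
The homotopy groups of $B$ are finitely generated over $P$, so $B$ is complete at $(p,z_1,\ldots,z_{h-1})$. The space of $\Einf$-maps from the spherical Witt vectors of $\kappa$ to a $p$-complete $\Einf$-ring $B$ is the discrete set $\Hom(\kappa,\pi_0B/p)$ \cite[Example 5.2.7]{Lurie}. The point given by $f$ is fixed by $G$, so it defines a map to $B^{hG}$. On $\pi_0$ this is the required lift of $f|_{W(\kappa)}$.

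Lifts of the $f(z_i)$ now give a map $W(\kappa)[z_1,\ldots,z_{h-1}]\to\pi_0B^{hG}$. As a module over itself, $B^{hG}$ is a limit of copies of $B$. So it is complete at $(p,z_1,\ldots,z_{h-1})$, and $\pi_0B^{hG}$ is derived complete. The map therefore extends uniquely to the derived completion $P$ of its source. The same uniqueness for $\pi_0B$ shows that the extension lifts $f$.

Since $P$ is Noetherian, the finite spectra $Z$ for which all $\pi_i(B^{hG}\otimes Z)$ are finitely generated over $P$ form a thick subcategory. It contains $Y$ by Lemma \ref{lem:induced}(1), and so it contains the sphere.
\end{proof}

Put $y_i=\prod_{g\in G}gu_i\in A^G$. Modulo $(p,u_1,\ldots,u_{i-1})$, the element $y_i$ is a unit multiple of $u_i^{|G|}$. Hence $(p,y_1,\ldots,y_{h-1})$ is $\fm$-primary, and $A$ is finite over
\[\Lambda:=W[[y_1,\ldots,y_{h-1}]].\]
Each $y_i$ lifts to $S$: it is represented by the equivariant map
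\[\bS\simeq\bS^{\otimes G}\xrightarrow{u_i^{\otimes G}}E^{\otimes G}\to E,\]
where the last arrow is the counit for induction of $\Einf$-rings. We fix the resulting map $\Lambda\to S$ of Lemma \ref{lem:lift}.

\begin{proposition}\label{prop:S}
The ring $S$ is Noetherian and local with residue field $k$. Each $\pi_iR$ is a finitely generated $S$-module, and $\Spec A\to\Spec S$ is surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lift}, $S$ and each $\pi_iR$ are finite over $\Lambda$. The map $S\to A$ is finite, and its kernel is nil by Lemma \ref{lem:induced}(3). So it is surjective on prime spectra, and $S$ is local. The residue field of $S$ lies between those of $\Lambda$ and $A$, both of which are $k$.
\end{proof}

\section{The homotopy groups of $E^{hG}$ are rigid}\label{sec:points}

In this section we construct a Frobenius structure on $S$ that is realized by maps of $\Einf$-rings.

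\subsection{Lurie's theorem}
By a \emph{pair} $(C,\bH)$ we mean a Noetherian $\F_p$-algebra $C$ with finite Frobenius map, together with a one-dimensional $p$-divisible group $\bH$ over $C$ that is \emph{nonstationary}. The last condition means that, for each residue field $\kappa$ of $C$, each nonzero derivation $C\to\kappa$ gives a nontrivial first-order deformation of $\bH_\kappa$. It is automatic when $C$ is perfect. A morphism $(C,\bH)\to(C',\bH')$ is a ring map $C\to C'$ with an isomorphism $\bH_{C'}\cong\bH'$.

\begin{theorem}[Lurie {\cite[Theorems 3.4.1 and 6.0.3]{Lurie}}]\label{thm:lurie}
Each pair $(C,\bH)$ has a universal deformation. It is defined over a Noetherian ring $D$ that is complete along the kernel of a surjection $D\to C$. There is a functor $\cE$ from pairs to even, weakly periodic $\Einf$-rings, with a natural isomorphism $\pi_0\cE(C,\bH)\cong D$. Its value on $(k,\Gamma_h)$ is $E$ with its $\bS_h$-action.
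\end{theorem}

Here $\cE(C,\bH)$ is Lurie's oriented deformation ring. It is functorial because the spectral deformation ring is defined by a universal property and orientation classifiers commute with base change; see also \cite{Davies}.

Let $\bG$ be the $p$-divisible group over $\Spec A$ given by the $p$-power torsion in the universal deformation of $\Gamma_h$. We need the standard fact that $\bG$ is versal at every point of $\Spec A/p$.

\begin{lemma}\label{lem:etale}
Let $C'\to C$ be a surjection of rings with nilpotent kernel, where $p$ is nilpotent in $C'$.
\begin{enumerate}
\item Lifts to $C'$ of a ring map $f\colon W[[t_1,\ldots,t_{h-1}]]\to C$ correspond bijectively to lifts of the elements $f(t_i)$.
\item Lifts to $C'$ of a ring map $A\to C$ correspond bijectively, by pullback of $\bG$, to isomorphism classes of deformations of $\bG_C$ to $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
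Modulo $p$, the flat map $\Z[t_1,\ldots,t_{h-1}]\to W[[t_1,\ldots,t_{h-1}]]$ has invertible relative Frobenius. So its cotangent complex vanishes modulo $p$, which gives (1).

For (2), deformations of $p$-divisible groups have no nontrivial automorphisms. We may thus factor $C'\to C$ and assume that its kernel $J$ satisfies $J^2=pJ=0$. By (1), the lifts of the ring map form a torsor under $\Der(A/p,A/p)\otimes_AJ$. By Grothendieck's deformation theory \cite[Section 4]{Illusie}, the deformations form a torsor under $\Lie\bG\otimes_A\Lie\bG^\vee\otimes_AJ$. Pullback is equivariant for the Kodaira--Spencer map
\[\Der(A/p,A/p)\to(\Lie\bG\otimes_A\Lie\bG^\vee)/p.\]
This is a map of free $A/p$-modules of rank $h-1$. It is an isomorphism modulo $\fm$ by the Lubin--Tate theorem, and so it is an isomorphism.
\end{proof}

By (2), $(A/p,\bG)$ is a pair, and its universal deformation is $(A,\bG)$. The $G$-equivariant morphism $(A/p,\bG)\to(k,\Gamma_h)$ therefore induces an isomorphism on $\pi_0\cE$. By evenness and weak periodicity, it induces an equivariant equivalence
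\begin{equation}\label{eq:E}
\cE(A/p,\bG)\simeq E.
\end{equation}

\subsection{Geometric points}
For each prime $\fq\subset\Lambda$ containing $p$, choose an algebraic closure $K$ of its residue field, and let $\xi\colon\Lambda\to K$ be the resulting map. These maps $\xi$ will index our Frobenius structure.

Fix one of them. Let $\Omega$ be the finite nonempty set of ring maps $x\colon A\to K$ extending $\xi$, and let $C=\prod_{x\in\Omega}K$. The group $G$ acts $K$-linearly on $C$ by permuting the factors, and the evaluation map $A/p\to C$ is equivariant. Base change gives an action of $G$ on the pair $(C,\bG_C)$.

\begin{definition}
Put $E_\xi=\cE(C,\bG_C)$, which is an equivariant $E$-algebra by \eqref{eq:E}. Put
\[A_\xi=\pi_0E_\xi,\qquad R_\xi=E_\xi^{hG},\qquad S_\xi=\pi_0R_\xi.\]
\end{definition}

\begin{proposition}\label{prop:sigma}
Let $q=p^{h!}$. The action of $G$ on the $\Einf$-ring $E_\xi$ extends to an action of $G\times\Z$. The generator $\sigma$ of $\Z$ induces the $q$-th power map on the quotient $C$ of $A_\xi$.
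\end{proposition}
\begin{proof}
Let $\bH_j=\Gamma_j\times(\Q_p/\Z_p)^{h-j}$, viewed as a $p$-divisible group over $\F_p$. Since $K$ is algebraically closed, we may choose for each $x\in\Omega$ an isomorphism $\bG_x\cong(\bH_{j(x)})_K$, with $1\le j(x)\le h$.

Over a field there are no nonzero homomorphisms in either direction between a connected and an \'etale $p$-divisible group. So the automorphism group of $(\bH_j)_K$ is $\bS_j\times GL_{h-j}(\Z_p)$. All of its elements are defined over $\F_{p^j}\subset\F_q$.

An element of $G$ acts on $(C,\bG_C)$ by a permutation of $\Omega$ together with $K$-linear isomorphisms between the corresponding fibers. Under our identifications, these isomorphisms are defined over $\F_q$. Thus $(C,\bG_C)$, with its $G$-action, is the base change along $\F_q\to K$ of the pair $\big(\prod_\Omega\F_q,(\bH_{j(x)})_x\big)$ with an $\F_q$-linear $G$-action. The $q$-th power automorphism of $K$ therefore acts on $(C,\bG_C)$ and commutes with $G$. Now apply $\cE$.
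\end{proof}

Note that $\sigma$ need not be a map of $E$-algebras.

\subsection{Flat base change}
A \emph{test ring} will mean an Artinian local ring with residue field $K$. By Lemma \ref{lem:etale}(1), lifts of $\xi$ to test rings are pro-represented by
\[\Lambda_\xi:=W(K)[[z_1,\ldots,z_{h-1}]].\]
The universal lift $\Lambda\to\Lambda_\xi$ sends $y_i$ to $[\xi(y_i)]+z_i$, where the brackets denote the Teichm\"uller representative.

Similarly, $A_\xi=\prod_{x\in\Omega}A_x$, where $A_x$ is the universal deformation ring of $\bG_x$. By Lemma \ref{lem:etale}(2), $A_x$ pro-represents lifts of $x$ to test rings, and the map $A\to A_x$ induced by $E\to E_\xi$ is the universal lift. Restricting lifts from $A$ to $\Lambda$ gives a map $\Lambda_\xi\to A_\xi$. It is the unique map of $\Lambda$-algebras that lifts the diagonal $K\to C$, so its image is $G$-invariant.

\begin{lemma}\label{lem:flat}
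The map $\Lambda\to\Lambda_\xi$ is flat, and $\Lambda_\xi\otimes_\Lambda A\to A_\xi$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $p,f_1,\ldots,f_c$ be a regular system of parameters of $\Lambda_\fq$, and let $\kappa$ be its residue field. The field $\kappa$ is formally smooth over $\F_p$, so the conormal sequence shows that the $df_i$ are linearly independent in $\Omega^1_{(\Lambda/p)/\F_p}\otimes\kappa$ \cite[Theorems 25.2 and 26.9]{Matsumura}. This vector space has basis $dy_1,\ldots,dy_{h-1}$. The image of $f_i$ in $\Lambda_\xi/p$ has no constant term, and its linear term is $\sum_j\xi(\partial f_i/\partial y_j)z_j$. Hence $p,f_1,\ldots,f_c$ is part of a regular system of parameters of $\Lambda_\xi$. The Koszul complex now gives $\Tor_1^{\Lambda_\fq}(\kappa,\Lambda_\xi)=0$, and flatness follows from the local criterion.

The ring $\Lambda_\xi\otimes_\Lambda A$ is finite over $\Lambda_\xi$, so it is a product of complete local rings indexed by $\Omega$. The factor at $x$ pro-represents a lift of $\xi$ together with an extension of it to a lift of $x$. This is the same as a lift of $x$, so that factor is $A_x$.
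\end{proof}

\begin{proposition}\label{prop:basechange}
There is an isomorphism of $S$-algebras $S_\xi\cong\Lambda_\xi\otimes_\Lambda S$, compatible with the maps to $A_\xi$. In particular $S_\xi$ is flat over $S$. Moreover, the map $S_\xi\otimes_S\pi_*R\to\pi_*R_\xi$ is an isomorphism.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:flat}, the map $\Lambda_\xi\to A_\xi$ is finite. Apply Lemma \ref{lem:lift} to $E_\xi$, using $y_i-[\xi(y_i)]\in S_\xi$ as the lift of $z_i$. We obtain a finite map $\Lambda_\xi\to S_\xi$. In particular $S_\xi$ is Noetherian and $p$-adically separated.

We claim that the composites $\Lambda\to S\to S_\xi$ and $\Lambda\to\Lambda_\xi\to S_\xi$ are equal. They agree on the $y_i$. They also agree modulo the kernel of $S_\xi\to A_\xi$, which is a nilpotent ideal by Lemma \ref{lem:induced}(3). By Lemma \ref{lem:etale}(1) they agree modulo every power of $p$, and the claim follows.

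For finite spectra $Z$ we therefore have a natural map
\[\Lambda_\xi\otimes_\Lambda\pi_*(R\otimes Z)\to\pi_*(R_\xi\otimes Z).\]
Both sides are homology theories, since $\Lambda_\xi$ is flat over $\Lambda$. The map is an isomorphism for $Z=Y$ by Lemmas \ref{lem:induced}(1) and \ref{lem:flat}. Hence it is an isomorphism for $Z=\bS$, which gives all of the assertions.
\end{proof}

By Proposition \ref{prop:sigma}, $\sigma$ acts on the $\Einf$-ring $R_\xi$, and hence on $S_\xi$.

\begin{theorem}\label{thm:rigid}
The maps $S\to S_\xi$ and the automorphisms $\sigma$ form a Frobenius structure on $S$. On finite torsion spectra, the homology theories $\pi_*(R\otimes-)$ and $\pi_*(\tau_{\ge0}R\otimes-)$, and the natural map between them, lift to the category $\cR$ of rigid modules.
\end{theorem}
\begin{proof}
Let $\fp\subset S$ be a prime containing $p$. By Proposition \ref{prop:S} it is the preimage of a prime $\mathfrak P\subset A$. Let $\xi$ be the point chosen for the preimage of $\mathfrak P$ in $\Lambda$. Since $A$ is finite over $\Lambda$, some $x\in\Omega$ has kernel $\mathfrak P$. Let $\fn$ be the kernel of
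\[S_\xi\to A_\xi\to C\xrightarrow{\mathrm{pr}_x}K.\]
This map is surjective, because $S_\xi$ is a $\Lambda_\xi$-algebra. It intertwines $\sigma$ with the $q$-th power map. So $\fn$ is a $\sigma$-stable maximal ideal with $(S_\xi/\fn)^\sigma=\F_q$, and its preimage in $S$ is $\fp$. Together with Proposition \ref{prop:basechange}, this verifies Definition \ref{def:frob}.

Let $Z$ be finite. By Propositions \ref{prop:S} and \ref{prop:basechange} and induction on cells, the $S$-modules $\pi_i(R\otimes Z)$ and $\pi_i(\tau_{\ge0}R\otimes Z)$ are finitely generated. For the same reason, their base changes to $S_\xi$ are $\pi_i(R_\xi\otimes Z)$ and $\pi_i(\tau_{\ge0}R_\xi\otimes Z)$. The automorphism $\sigma$ of $R_\xi$ acts semilinearly on these groups. Its action is compatible with maps in $Z$, with connecting homomorphisms, and with $\tau_{\ge0}R_\xi\to R_\xi$. Finally, if $Z$ is torsion, then all of these groups are killed by a power of $p$.
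\end{proof}

\section{$K$-theory and Euler characteristics}\label{sec:euler}

Fix a homomorphism $\lambda\colon K_0(\cR)\to\Z$ as in Theorem \ref{thm:length}, for the Frobenius structure just constructed.

\subsection{Landweber filtrations}
Every finitely presented $BP_*BP$-comodule has a finite filtration by subcomodules with quotients of the form $\Sigma^jBP_*/I_n$ \cite{Landweber}. This gives the following standard description of $\chi_h$, in which we allow $h=0$.

\begin{lemma}\label{lem:landweber}
Let $X\in\Sp^\omega_{>h}$, and let $\Sigma^{j_a}BP_*/I_{n_a}$ be the quotients in a Landweber filtration of $BP_*X$. Then $n_a\ge h+1$ for all $a$, and
\[\chi_h(X)=\sum_{a\,:\,n_a=h+1}(-1)^{j_a}.\]
\end{lemma}
\begin{proof}
The Johnson--Wilson homology $E(h)_*X$ vanishes, and $E(h)_*\otimes_{BP_*}-$ is exact on comodules. So $n_a\ge h+1$. For $n\ge h+1$, the Koszul resolution shows that $\Tor^{BP_*}(BP\ip h_*,BP_*/I_n)$ is an exterior $\F_p$-algebra on $n-h-1$ classes of odd total degree. Its Euler characteristic is $1$ if $n=h+1$, and $0$ otherwise. It follows that the spectral sequence
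\[\Tor^{BP_*}(BP\ip h_*,BP_*X)\Longrightarrow BP\ip h_*X\]
has a finite $E_2$-page, with the stated Euler characteristic.
\end{proof}

\begin{lemma}\label{lem:K0}
If $X\in\Sp^\omega_{>1}$, then $[X]=0$ in $K_0(\Sp^\omega_{>0})$.
\end{lemma}
\begin{proof}
Consider the localization sequence
\[K_1(\bS_{(p)})\to K_1(\Q)\to K_0(\Sp^\omega_{>0})\to K_0(\bS_{(p)})\to K_0(\Q).\]
The last map is an isomorphism, and the image of the first contains $\Z_{(p)}^\times$. So $K_0(\Sp^\omega_{>0})$ is cyclic. Since $\chi_0(\bS/p)=1$, the map $\chi_0\colon K_0(\Sp^\omega_{>0})\to\Z$ is an isomorphism. Finally, $\chi_0(X)=0$ by Lemma \ref{lem:landweber}, applied at heights $1$ and $0$.
\end{proof}

\subsection{An Euler characteristic for $E^{hG}$}
Let $Z$ be a finite torsion spectrum. The module $\pi_i(\tau_{\ge0}R\otimes Z)$ vanishes for $i\ll0$ and maps isomorphically to $\pi_i(R\otimes Z)$ for $i\gg0$. So the following integer is independent of $n$, once $n$ is large.

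\begin{definition}
For a finite torsion spectrum $Z$ and $n\gg0$, put
\[e(Z)=\sum_{i\le n}(-1)^i\lambda\big(\pi_i(\tau_{\ge0}R\otimes Z)\big)-\sum_{i=0}^n(-1)^i\lambda\big(\pi_i(R\otimes Z)\big).\]
\end{definition}

\begin{lemma}\label{lem:defect}
For a cofiber sequence $Z'\to Z\to Z''$ of finite torsion spectra,
\[e(Z')-e(Z)+e(Z'')=-\lambda\big(\coker(R_0Z\to R_0Z'')\big).\]
\end{lemma}
\begin{proof}
Let $b_i=\lambda(\coker(R_iZ\to R_iZ''))$. The long exact sequence in $\cR$ gives
\[\lambda(R_iZ')-\lambda(R_iZ)+\lambda(R_iZ'')=b_{i+1}+b_i.\]
The alternating sum over $0\le i\le n$ is $b_0+(-1)^nb_{n+1}$. For $n\gg0$, the corresponding sum for $\tau_{\ge0}R$ over all $i\le n$ is $(-1)^nb_{n+1}$. The difference is $-b_0$.
\end{proof}

If $X\in\Sp^\omega_{>h}$, then $R\otimes X=(E\otimes X)^{hG}=0$. So $\tau_{\ge0}R\otimes X$ has only finitely many nonzero homotopy groups, and $e(X)$ is the alternating sum in Theorem \ref{thm:chiG}. By Lemma \ref{lem:defect}, $e$ is additive on cofiber sequences in $\Sp^\omega_{>h}$. Since $Y$ has $s|G|$ cells, all even, we conclude that
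\begin{equation}\label{eq:YX}
e(Y\otimes X)=s\,|G|\,e(X)\qquad\text{for }X\in\Sp^\omega_{>h}.
\end{equation}
It remains to compute the left-hand side.

\subsection{Comparison with comodules}
Let $\cC$ be the abelian category of finitely presented graded $BP_*BP$-comodules that are killed by a power of $p$.

\begin{proposition}\label{prop:T}
There is an exact functor $T\colon\cC\to\cR$ with the following properties.
\begin{enumerate}
\item For finite torsion spectra $Z$, there is a natural isomorphism of rigid modules $T(BP_*Z)\cong R_0(Y\otimes Z)$.
\item The underlying $S$-module of $T(N)$ is $(E_*\otimes_{BP_*}N)_0^{\oplus s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a Landweber exact ring spectrum $B$ and a comodule $N$, put
\[B_*(N)=\pi_*(B\otimes BP)\mathbin{\square}_{BP_*BP}N.\]
This is functorial in $B$ and $N$, and it involves no choice of orientation. Any orientation $BP\to B$ identifies it with $B_*\otimes_{BP_*}N$, so it is exact in $N$. There is an isomorphism $B_*(BP_*Z)\cong B_*Z$, natural in $B$ and $Z$. This applies to $E$, and it applies to $E_\xi$ because $A_\xi$ is flat over $A$ by Lemma \ref{lem:flat}.

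Define
\[T(N)=\big(E_0Y\otimes_AE_0(N)\big)^G.\]
The basis of Proposition \ref{prop:Y} gives a natural $A^G$-linear isomorphism $T(N)\cong E_0(N)^{\oplus s}$. This proves (2) and exactness. It also shows that $T(N)$ is finitely generated over $S$ and killed by a power of $p$.

Flat base change along $\Lambda\to\Lambda_\xi$ commutes with taking $G$-invariants. So Lemma \ref{lem:flat} and Proposition \ref{prop:basechange} give
\[S_\xi\otimes_ST(N)\cong\Lambda_\xi\otimes_\Lambda T(N)\cong\big((E_\xi)_0Y\otimes_{A_\xi}(E_\xi)_0(N)\big)^G.\]
The action of $G\times\Z$ on $E_\xi$ gives the last module a $\sigma$-semilinear automorphism, natural in $N$. Thus $T$ takes values in $\cR$.

For $N=BP_*Z$, the K\"unneth isomorphism and Lemma \ref{lem:induced}(2) give
\[T(N)\cong E_0(Y\otimes Z)^G\cong R_0(Y\otimes Z).\]
After base change these become the corresponding natural isomorphisms for $E_\xi$, which commute with $\sigma$. This proves (1).
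\end{proof}

By Landweber's theorem and the exact sequences
\begin{equation}\label{eq:vn}
0\to\Sigma^{2(p^n-1)}BP_*/I_n\xrightarrow{v_n}BP_*/I_n\to BP_*/I_{n+1}\to0,
\end{equation}
the classes of the comodules $\Sigma^jBP_*/p$, for $j\in\Z$, generate $K_0(\cC)$. They are linearly independent, as one sees from the additive invariant $N\mapsto\sum_i(\log_p|N_i|)\,t^i\in\Z((t))$. Recursion on $j$, in both directions, therefore defines a unique homomorphism $\epsilon\colon K_0(\cC)\to\Z$ with $\epsilon(BP_*/p)=0$ and
\begin{equation}\label{eq:epsilon}
\epsilon(N)+\epsilon(\Sigma^{-1}N)=-\lambda(T(N))\qquad\text{for all }N\in\cC.
\end{equation}

\begin{lemma}\label{lem:compare}
For $X\in\Sp^\omega_{>h}$, we have $e(Y\otimes X)=\epsilon(BP_*X)$.
\end{lemma}
\begin{proof}
Let $Z'\to Z\to Z''$ be a cofiber sequence of finite torsion spectra, and let $N$ be the cokernel of $BP_*Z\to BP_*Z''$. There is an exact sequence
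\[0\to\Sigma^{-1}N\to BP_*Z'\to BP_*Z\to BP_*Z''\to N\to0\]
in $\cC$. By \eqref{eq:epsilon},
\[\epsilon(BP_*Z')-\epsilon(BP_*Z)+\epsilon(BP_*Z'')=-\lambda(T(N)).\]
By Proposition \ref{prop:T}, $T(N)$ is the cokernel of $R_0(Y\otimes Z)\to R_0(Y\otimes Z'')$. So Lemma \ref{lem:defect} gives
\[e(Y\otimes Z')-e(Y\otimes Z)+e(Y\otimes Z'')=-\lambda(T(N)).\]
Hence $Z\mapsto e(Y\otimes Z)-\epsilon(BP_*Z)$ defines a homomorphism $K_0(\Sp^\omega_{>0})\to\Z$. Since $h\ge1$, it vanishes on $X$ by Lemma \ref{lem:K0}.
\end{proof}

\begin{lemma}\label{lem:compute}
For $X\in\Sp^\omega_{>h}$, we have $\epsilon(BP_*X)=s\,(p^h-1)\,\chi_h(X)$.
\end{lemma}
\begin{proof}
Let $n\ge h$, $d=2(p^n-1)$ and $N=\Sigma^jBP_*/I_n$. By \eqref{eq:vn} and a telescoping sum of instances of \eqref{eq:epsilon},
\[\epsilon(\Sigma^jBP_*/I_{n+1})=\epsilon(N)-\epsilon(\Sigma^dN)=\sum_{i=1}^d(-1)^i\lambda\big(T(\Sigma^iN)\big).\]
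We evaluate the right-hand side using Proposition \ref{prop:T}(2). If $n>h$, then each $T(\Sigma^iN)$ is zero. If $n=h$, then $T(\Sigma^iN)$ is $k^{\oplus s}$ for $i+j$ even, and is zero for $i+j$ odd. The residue field of $S$ is $k$, so $\lambda$ takes the value $s$ on each nonzero term. The sum is then $(-1)^js(p^h-1)$. The result follows from Lemma \ref{lem:landweber}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:chiG} and \ref{thm:main}]
Let $X\in\Sp^\omega_{>h}$. Combine \eqref{eq:YX} with Lemmas \ref{lem:compare} and \ref{lem:compute}, and cancel $s$. This gives
\[|G|\,e(X)=(p^h-1)\,\chi_h(X),\]
which is Theorem \ref{thm:chiG}. The number $e(X)$ is an integer and $|G|$ is a power of $p$, so $|G|$ divides $\chi_h(X)$. Taking $G$ of order $g_h$ proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In both cases $E(h)_*X=0$, so $X\in\Sp^\omega_{>h}$. The defining sequences are regular in $BP\ip h_*$, so the spectral sequence in Lemma \ref{lem:landweber} gives $BP\ip h_*X=BP\ip h_*\otimes_{BP_*}BP_*X$. This lies in even degrees, and has order $p^r$ in case (1) and $p^{i_0\cdots i_h}$ in case (2).
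\end{proof}

\section{Sharpness at low heights}\label{sec:sharp}

For completeness, we check that the bound is attained at heights $1$ and $2$. We claim no novelty for the examples. They come from the literature or from a standard realization argument in the style of Toda \cite{Toda}.

\begin{proposition}
For every prime $p$ and for $h=1,2$, the image of $\chi_h$ is $g_h\Z$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to find $X$ with $\chi_h(X)=g_h$. Suppose that $H^*(X;\F_p)$ is free over the exterior algebra on the Milnor primitives $Q_0,\ldots,Q_h$, on $r$ generators of even degree. Then $X\in\Sp^\omega_{>h}$, and $BP\ip h\otimes X$ is a sum of $r$ even suspensions of $H\F_p$. So $\chi_h(X)=r$.

For $p>2h$ we take $X=V(h)$. For $p=2$ there are finite spectra whose cohomology is free of rank one over the subalgebra $\mathcal A(h)$ of the Steenrod algebra $\mathcal A$. They are the cofibers of the $v_1$-self maps of Davis--Mahowald \cite{DM} and of the $v_2$-self maps of Bhattacharya--Egger \cite{BE}. They have $r=2$ and $r=8$, respectively.

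This leaves $p=3$ and $h=2$. Let $L=\bS\cup e^4\cup e^8$ be the $8$-skeleton of $BP$, and let $Z=V(1)\otimes L$. Then $H^*Z$ is free of rank one over the subalgebra $\mathcal A(1)$ generated by $\beta$ and $P^1$, and its top degree is $14$. The algebra $\mathcal A$ is free over $\mathcal A(1)$ and agrees with it below degree $12$. So a bounded below $\mathcal A(1)$-free $\mathcal A$-module has a free cover whose kernel is again $\mathcal A(1)$-free and begins at least $12$ degrees higher. It follows that
\[\Ext_{\mathcal A}^{a,t}(H^*Z,H^*Z)=0\qquad\text{for }t+14<12a.\]

The exterior algebra on $\tau_0,\tau_1,\tau_2$ is a subcomodule of $\mathcal A_*$, and it is an extension of $\Sigma^{17}H_*V(1)$ by $H_*V(1)$. Tensoring with $H_*L$ and dualizing gives a class in $\Ext_{\mathcal A}^{1,17}(H^*Z,H^*Z)$. Adams differentials on this class land in bidegrees $(a,a+15)$ with $a\ge3$, where the groups vanish. So it detects a map $\Sigma^{16}Z\to Z$. The cofiber realizes the extension, and has $r=3=g_2$.
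\end{proof}

\end{document}
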